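\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newcommand{\sz}[1]{\operatorname{s}_{\mathrm{#1}}}
\newcommand{\szp}[1]{\operatorname{s}_{\mathrm{#1}}^{\text{\rm t-perf}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\0}{\varnothing}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\bf (\alph{enumi})}

\begin{document}

\title[Double spirals of equilateral triangles]{Double spirals of equilateral triangles with the largest number of different sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richter proved that a tiling of a convex hexagon by $n$ equilateral triangles has at most $n-4$ different sizes of tiles, and he attained this bound for fifteen values of $n$. We show that it is attained for all $n\ge10^{60}$ and for $9\le n\le100$. For $n\ge10^{60}$ we also determine the largest number of sizes in tilings of triangles, trapezoids, parallelograms and hexagons in which no tile is a translate of another. Finally, we prove Richter's conjecture that no convex hexagon has such a tiling by $12$ or $13$ triangles.
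\end{abstract}

\maketitle

\section{Overview}

\subsection{Motivation}

Whenever a convex polygon is tiled by two or more equilateral triangles, some size (that is, side length) occurs repeatedly. This is due to Tutte \cite{tutte} for triangles and to Buchman \cite{buchman} and Tuza \cite{tuza} in general. Tuza asked how many sizes can occur.

Following Richter \cite{richter}, let $\sz{tri}(n)$, $\sz{trap}(n)$, $\sz{par}(n)$, $\sz{pent}(n)$ and $\sz{hex}(n)$ be the largest number of sizes in a tiling by $n$ equilateral triangles of some triangle, trapezoid (other than a parallelogram), parallelogram, convex pentagon and convex hexagon, respectively. A tiling is \emph{t-perfect} if none of its tiles is a translate of another. The maxima over t-perfect tilings are written $\szp{tri}(n),\ldots,\szp{hex}(n)$. The domain of each function consists of those $n$ for which a tiling of the required kind exists.

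Richter determined $\sz{tri}$, $\sz{trap}$, $\sz{par}$, $\sz{pent}$ and $\szp{pent}$ by means of spirals of triangles. For the other five functions his upper bounds were known to be attained only for some $n\le28$. In particular, he listed nineteen tilings of hexagons with $n-4$ sizes, where $n\in\{9,\ldots,19,21,22,24,25\}$, and asked whether there are any others. We shall use the following parts of his work. Two tiles are called \emph{twins} if they share a side.

\begin{itemize}
\item[(R1)] For $n\ge7$ we have $\sz{tri}(n)\le n-5$ and $\sz{trap}(n),\sz{par}(n),\sz{hex}(n)\le n-4$ \cite[Theorem 1]{richter}.
\item[(R2)] No convex polygon has a t-perfect tiling by $3,4,\ldots,10$ triangles. The domain of $\szp{hex}$ contains $11$ and all $n\ge14$. For $n\ge13$ we have $\szp{trap}(n),\szp{par}(n)\ge n-5$ \cite[Theorem 2]{richter}.
\item[(R3)] Let a tiling of a convex hexagon have $v$ vertices in the relative interiors of the sides of the hexagon, and let $v_6$ points be vertices of six tiles. Then there are at least $3+v+3v_6$ pairs of twins \cite[proof of Lemma 5]{richter}. If $v=0$, the tiling consists of six congruent triangles \cite[Subsection 2.4]{richter}.
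\end{itemize}

\subsection{Main results and open problems}

\begin{theorem}\label{thm:general}
$\sz{hex}(n)=n-4$ for all $n\ge10^{60}$ and for $9\le n\le100$.
\end{theorem}

\begin{theorem}\label{thm:perfect}
Let $\mathcal E=\{27,32,36,41,45,54,55,63,68,82\}$.
\begin{enumerate}
\item $\szp{tri}(n)=n-5$ for all $n\ge10^{60}$ and for $17\le n\le100$.
\item $\szp{trap}(n)=n-4$ for all $n\ge10^{60}$ and for $16\le n\le100$, whereas $\szp{trap}(n)=n-5$ for $n=13,15$.
\item $\szp{par}(n)=n-4$ for all $n\ge10^{60}$ and for $21\le n\le100$ with $n-4\notin\mathcal E$, whereas $\szp{par}(n)=n-5$ for $n=13,14,16,17$.
\item $\szp{hex}(n)=n-4$ for all $n\ge10^{60}$ and for $17\le n\le100$ with $n\notin\mathcal E$.
\item $\dom(\szp{hex})=\{11\}\cup\{14,15,\ldots\}$.
\end{enumerate}
\end{theorem}

Thus all ten functions are now known up to finitely many values. Part (e) was conjectured in \cite{richter}.

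Our extremal hexagons are spirals with two arms. The size lists of the tilings (c), (k), (n), (o) and (p) in the appendix of \cite{richter} occur in the two families below, and they suggested the construction. Unlike the sizes in Richter's one-armed spirals, ours oscillate. To show that they are distinct we use linear forms in logarithms, as is customary for recurrences with two dominant roots (cf.\ \cite{mst}).

We expect that $\sz{hex}(n)=n-4$ for every $n\ge9$, but we do not prove this in the range $100<n<10^{60}$. Lemma~\ref{lem:gcd} gives a simple sufficient test for individual values in that range. Besides that range, the t-perfect problem remains open for hexagons with $n\in\{16\}\cup\mathcal E$ and for parallelograms with $n-4\in\{16\}\cup\mathcal E$.

\section{Proof of Theorem~\ref{thm:general}}

\subsection{Two recurrent sequences}

Let $f(X)=X^5-X^4+X^3-X+1$. Since $(X^2+X+1)f(X)=X^7+X^5+1$, every sequence $(x_k)_{k\in\mathbb Z}$ with
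\begin{equation}\label{eq:rec5}
x_{k+5}=x_{k+4}-x_{k+3}+x_{k+1}-x_k
\end{equation}
also satisfies
\begin{equation}\label{eq:rec7}
x_{k}+x_{k-2}+x_{k-7}=0.
\end{equation}
Let $(a_k)$ be the solution of \eqref{eq:rec5} with $(a_{-4},\ldots,a_0)=(0,1,0,0,0)$, see Table~\ref{tab:a}. We consider two sequences of integer vectors,
\[
w_k=(a_k,a_{k-1})\quad\text{(type 1)},\qquad w_k=(a_{k-2}-a_{k-4},a_{k-3})\quad\text{(type 2)}.
\]
In type 1 we have $w_3=-w_1$, $w_6=-w_4$ and $w_7=-w_5$. In type 2 we have $w_9=-w_7$.

Throughout, $N\ge24$ is an integer. For either type, put
\[
x_k=\det(w_k,w_N),\qquad I=\big(\{1,\ldots,N-6\}\cup\{N-4\}\big)\setminus J,
\]
where $J=\{1,4,5\}$ in type 1 and $J=\{1,2,7\}$ in type 2. Then $(x_k)$ solves \eqref{eq:rec5}, $x_N=0$ and $|I|=N-8$. We call $N$ \emph{good} for the given type if the numbers $|x_k|$, $k\in I$, are positive and pairwise different.

The polynomial $f$ is irreducible, because it is irreducible modulo $2$. Its roots are $\mu,\bar\mu,\nu,\bar\nu,r$, where
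\[
\mu\approx0.158861+1.150860i,\qquad \nu\approx0.7861+0.4633i,\qquad r\approx-0.8899.
\]
Put $\varrho=|\mu|\approx1.16177$ and $\xi=1/\mu$. Table~\ref{tab:xi} lists powers of $\xi$. Partial fraction decomposition of $\sum_{k\ge1}a_kX^k=X(1-X^3)/(1+X^2+X^7)$ gives
\[
a_k=\sum_{f(\lambda)=0}c_\lambda\lambda^k,\qquad c_\lambda=\frac{\lambda^3-1}{\lambda^2(7\lambda^2+5)},
\]
with $|c_\mu|\approx0.3331$, $|c_\nu|\approx0.1636$ and $|c_r|\approx0.2042$. Hence $w_k=\sum_\lambda d_\lambda\lambda^k(\tau_\lambda,1)$, where $(d_\lambda,\tau_\lambda)$ is $(c_\lambda/\lambda,\lambda)$ in type 1 and $(c_\lambda/\lambda^3,\lambda-1/\lambda)$ in type 2.

Define a real-linear bijection $L:\mathbb R^2\to\mathbb C$ by
\[
L(y,z)=(y-\tau_{\bar\mu}z)/\kappa,\qquad \kappa=d_\mu(\tau_\mu-\tau_{\bar\mu}).
\]
Then
\begin{equation}\label{eq:L}
Lw_k=\mu^k+e_k,\qquad |e_k|\le\eta_k:=1.72\cdot0.913^k\qquad(k\ge1).
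\end{equation}
Indeed, $e_k$ is the sum of $d_\lambda(\tau_\lambda-\tau_{\bar\mu})\kappa^{-1}\lambda^k$ over $\lambda=\nu,\bar\nu,r$. The moduli of the three coefficients add up to less than $1.27$ in type 1 and to less than $1.72$ in type 2. We note that
\begin{gather*}
\eta_1<1.6,\quad \eta_{14}<0.49,\quad \eta_{22}<0.24,\quad \eta_{24}<0.2,\quad \eta_{36}<0.066,\\
\varrho^{24}>36.5,\quad \varrho^{36}>220.
\end{gather*}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The vectors $w_k$, $k\in I$, are non-zero, and no two of them agree up to sign.
\item $|x_{N-5}|>|x_k|$ for all $k\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For indices up to $14$ this is read off from Table~\ref{tab:a}. The sequence $(\varrho^k+\eta_k)_{k\ge1}$ increases, and $\varrho^{14}(\varrho-1)>1.3>2\eta_{14}$. So \eqref{eq:L} gives $|Lw_p|>|Lw_q|$ whenever $p\ge15$ and $1\le q<p$.

(b) Up to a common non-zero factor, $x_k$ equals $\IM(Lw_k/Lw_N)$. For $1\le k\le N$, \eqref{eq:L} gives
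\[
|Lw_k/Lw_N-\xi^{N-k}|\le(\eta_k+0.2)/36.
\]
This is less than $0.02$ if $N-k\le10$ and less than $0.05$ in any case. By Table~\ref{tab:xi}, $|\IM(Lw_k/Lw_N)|$ exceeds $0.34$ for $k=N-5$ and is below $0.32$ for $k\in I$.
\end{proof}

Suppose that $N$ is not good. Then
\begin{equation}\label{eq:bad}
w_p+\varepsilon w_q=tw_N
\end{equation}
for some $p\in I$ and $t\in\mathbb R$, where either $\varepsilon=\pm1$, $q\in I$ and $q<p$, or $\varepsilon=0$ and all terms involving $q$ are omitted. By Lemma~\ref{lem:basic}(a), $t\ne0$. The number
\begin{equation}\label{eq:zeta}
\zeta=\xi^{N-p}+\varepsilon\xi^{N-q}\qquad\text{satisfies}\qquad|\zeta|\le\varrho^{-4}+\varrho^{-6}<0.96.
\end{equation}
We shall refute \eqref{eq:bad} in Subsections~\ref{sub:small} and~\ref{sub:large}.

\subsection{Double spirals and related tilings}

Identify the plane with $\mathbb C$ and let $\omega=e^{2\pi i/3}$. For $s\in\mathbb R$ and $c\in\mathbb Z/3\mathbb Z$, the symbol $[s]_c$ denotes a step by the vector $s\omega^c$. We write closed polygonal paths as cyclic words of steps; they may intersect themselves. A closed path \emph{bounds} a family of triangles if its winding number equals the sum of their indicator functions almost everywhere. This is not affected by deleting a step $[0]_c$ or by merging $[s]_c[s']_c$ into $[s+s']_c$.

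For $x\ne0$, the path $[x]_0[x]_1[x]_2$ runs counterclockwise around an equilateral triangle of size $|x|$. That triangle points upwards if $x>0$ and downwards if $x<0$. As in Tutte's work \cite{tutte}, $x$ is regarded as its \emph{signed size}. The replacement
\begin{equation}\label{eq:move}
[-x]_c\ \longrightarrow\ [x]_{c+1}[x]_{c+2}
\end{equation}
therefore adds a triangle of signed size $x$ to the bounded family.

\begin{lemma}\label{lem:path}
If a closed path $[s_1]_0[s_2]_2[s_3]_1[s_4]_0[s_5]_2[s_6]_1$ with $s_1\cdots s_6\ne0$ bounds a family of triangles, then it is the boundary of a convex hexagon that is tiled by this family.
\end{lemma}

\begin{proof}
Apply \eqref{eq:move} to the second, fourth and sixth step, and merge. The result is a closed path $[x]_0[x]_1[x]_2$. So the given triangles and the three new ones tile a triangle $\Delta$. The vertices of $\Delta$ are the apexes of the new triangles, which therefore fill the three corners of $\Delta$. The first, third and fifth step join these corner triangles along the sides of $\Delta$. As these steps are non-zero, the rest of $\Delta$ is a convex hexagon.
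\end{proof}

\begin{lemma}\label{lem:spiral}
If $N$ is good, then some convex hexagon has a tiling by $n=N-4$ equilateral triangles of $n-4$ different sizes. The sides of the hexagon have the lengths
\[
|x_{N-5}|,\ |x_{N-10}|,\ |x_{N-8}|,\ |x_{N-6}|,\ |x_{N-4}|,\ |x_{N-2}|
\]
in cyclic order. In type 1 the tiling is t-perfect.
\end{lemma}

\begin{proof}
Consider the paths
\[
H_k=[x_k]_0\,[-x_{k+2}]_1\,[x_{k-3}]_0\,[x_{k-1}]_2\,[-x_{k+1}]_0\,[x_{k-4}]_2\,[x_{k-2}]_1 .
\]
They are closed by \eqref{eq:rec5} and \eqref{eq:rec7}. Apply \eqref{eq:move} to the fifth step and merge, using $x_{k+1}+x_{k-4}=-x_{k+3}$. This gives the cyclic word
\[
[x_{k+1}]_1\,[-x_{k+3}]_2\,[x_{k-2}]_1\,[x_k]_0\,[-x_{k+2}]_1\,[x_{k-3}]_0\,[x_{k-1}]_2,
\]
which is $H_{k+1}$ rotated by $2\pi/3$. So, up to that rotation, passing from $H_k$ to $H_{k+1}$ adds a triangle of signed size $x_{k+1}$.

In type 1 we have $x_0=x_{-1}=x_{-4}=0$, $x_{-3}=x_1$ and $x_{-2}=x_2$. Hence $H_0=[-x_2]_1[x_1]_0[-x_1]_0[x_2]_1$ bounds the empty family. In type 2 we have $x_2=0$, $x_{-2}=x_{-1}=-x_1=x_3$ and $x_0=x_4$. Hence
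\[
H_2=[-x_4]_1[x_3]_0[-x_3]_2[-x_3]_0[x_3]_2[x_4]_1
\]
bounds two triangles of size $|x_3|$ that form a rhombus. In both cases $H_{N-6}$ bounds $N-6$ triangles.

Apply \eqref{eq:move} to the second step $[-x_{N-4}]_1$ of $H_{N-6}$. The new step $[x_{N-4}]_0$ merges with $[x_{N-9}]_0$ into $[-x_{N-2}]_0$. Apply \eqref{eq:move} to this step as well. The new step $[x_{N-2}]_2$ cancels $[x_{N-7}]_2$, because $x_N=0$. We arrive at
\[
[x_{N-6}]_0\,[x_{N-4}]_2\,[x_{N-2}]_1\,[-x_{N-5}]_0\,[x_{N-10}]_2\,[x_{N-8}]_1 .
\]
All six steps are non-zero, since $N$ is good, $x_{N-2}=-x_{N-7}$, and Lemma~\ref{lem:basic}(b) holds. By Lemma~\ref{lem:path} we obtain a tiling of a convex hexagon by $N-4$ triangles. Its sizes are exactly the $N-8$ numbers $|x_k|$, $k\in I$.

In type 1 the tiles have the signed sizes $x_1,\ldots,x_{N-6},x_{N-4},x_{N-2}$. The only repetitions of sizes are $x_1=-x_3$, $x_4=-x_6$, $x_5=-x_7$ and $x_{N-2}=-x_{N-7}$. So the signed sizes are distinct, which means that the tiling is t-perfect.
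\end{proof}

Figure~\ref{fig:20} shows the case $N=24$ of type 1.

\begin{figure}
\centering
\begin{tikzpicture}[x={(0.024cm,0cm)},y={(-0.012cm,0.020785cm)},line join=round]
\filldraw[fill=black!12]
(21,4)--(21,25)--(0,4)--cycle (21,25)--(0,25)--(0,4)--cycle
(0,25)--(-25,0)--(0,0)--cycle (-25,0)--(-25,-25)--(0,0)--cycle
(-25,-25)--(4,-25)--(4,4)--cycle (4,-25)--(16,-13)--(4,-13)--cycle
(16,-13)--(16,-18)--(21,-13)--cycle (16,-18)--(59,-18)--(59,25)--cycle
(59,-18)--(161,84)--(59,84)--cycle;
\draw
(0,0)--(4,4)--(0,4)--cycle (4,4)--(4,-13)--(21,4)--cycle
(4,-13)--(21,-13)--(21,4)--cycle (21,-13)--(59,25)--(21,25)--cycle
(59,25)--(59,84)--(0,25)--cycle (59,84)--(-25,84)--(-25,0)--cycle
(-25,84)--(-134,-25)--(-25,-25)--cycle (-134,-25)--(-134,-163)--(4,-25)--cycle
(-134,-163)--(16,-163)--(16,-13)--cycle (16,-163)--(161,-18)--(16,-18)--cycle
(161,-18)--(161,84)--(59,-18)--cycle;
\draw (-34,-113) node {$150$} (64,-66) node {$145$} (127,16) node {$102$}
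(93,50) node {$102$} (3,56) node {$84$} (-61,11) node {$109$}
(-88,-71) node {$138$} (39,45) node {$59$} (45,-4) node {\small$43$}
(34,12) node {\small$38$};
\end{tikzpicture}
\caption{A t-perfect tiling by $20$ triangles of $16$ sizes. Tiles with odd index are shaded.}\label{fig:20}
\end{figure}

\subsection{Small numbers of tiles}\label{sub:small}

Let $g_N$ be the greatest common divisor of the two coordinates of $w_N$.

\begin{lemma}\label{lem:gcd}
For either type, $N$ is good if $N\ge24$ and $g_N=1$, or if $N\ge36$ and $g_N\le4$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:bad}. Its left-hand side is a non-zero integer vector, so $|t|\ge1/g_N$. Applying $L$ gives
\begin{equation}\label{eq:err}
\zeta-t=(te_N-e_p-\varepsilon e_q)\mu^{-N}.
\end{equation}
Together with \eqref{eq:zeta} this yields $|t|<1.06$ and $|\zeta-t|<3.5\varrho^{-N}<0.1$.

The exponents $j=N-p$ and $k=N-q>j$ belong to $\{4,6,7,\ldots\}$. So Table~\ref{tab:xi} shows that $|\RE\zeta|<0.76$. This excludes $g_N=1$.

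Now let $N\ge36$ and $g_N\le4$. Then $2\varrho^{-j}\ge|\zeta|>0.23$, whence $j\le14$ and $p\ge22$. Thus \eqref{eq:err} improves to
\[
|\zeta-t|<(0.07+0.24+1.6)/220<0.01.
\]
In particular, $|\IM\zeta|<0.01$ and $|\RE\zeta|>0.24$. We compare this with Table~\ref{tab:xi}.

\emph{Case 1: $j\le10$.} Here $|\IM\xi^j|$ differs by more than $0.01$ from $0$ and from $|\IM\xi^k|$ for every admissible $k$. So $|\IM\zeta|>0.01$.

\emph{Case 2: $j=11$.} The condition $|\IM\zeta|<0.01$ forces $\varepsilon=0$ or $k\ge20$. Then $|\RE\zeta|<0.24$.

\emph{Case 3: $j\ge12$.} Now $|\RE\zeta|\le|\RE\xi^{13}|+|\RE\xi^{15}|<0.24$.

Each case is contradictory.
\end{proof}

\begin{lemma}\label{lem:small}
Let $24\le N\le104$. Then $N$ is good for type 1 if $N-4\notin\mathcal E$, and it is good for type 2 if $N-4\in\mathcal E$.
\end{lemma}

\begin{proof}
We compute $g_N$ from Table~\ref{tab:a}. In type 1, Lemma~\ref{lem:gcd} applies to all $N$ in this range except for $N=27,30,43$ and the ten values with $N-4\in\mathcal E$. The first three are good by Table~\ref{tab:sizes}. For the other ten, type 2 gives
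\[
\begin{array}{c|cccccccccc}
N&31&36&40&45&49&58&59&67&72&86\\\hline
g_N&1&2&1&1&1&4&1&2&1&1
\end{array}
\]
and Lemma~\ref{lem:gcd} applies again.
\end{proof}

\subsection{Large numbers of tiles}\label{sub:large}

Let $h$ denote the absolute logarithmic height. We use Matveev's theorem \cite{matveev} in the form of \cite[Theorem 9.4]{bms}. Let $\alpha_1,\ldots,\alpha_l$ be non-zero elements of a number field of degree $D$, let $b_1,\ldots,b_l$ be integers of modulus at most $B$, and let $A_j\ge\max\{Dh(\alpha_j),|\log\alpha_j|,0.16\}$. If $\Lambda=\alpha_1^{b_1}\cdots\alpha_l^{b_l}-1\ne0$, then
\[
\log|\Lambda|>-3\cdot30^{l+4}(l+1)^{5.5}D^2(1+\log D)(1+\log lB)A_1\cdots A_l.
\]

\begin{lemma}\label{lem:large}
Every $N\ge5\cdot10^{59}$ is good for type 1.
\end{lemma}

\begin{proof}
Put $K=2\cdot10^{17}\log N$ and $S(z)=|\IM z|/|z|$ for $z\ne0$. We have $\frac17<\log\varrho<0.15$ and $h(\mu)=\frac25\log\varrho<0.06$. We begin with three observations.

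First, let $\gamma\in\mathbb Q(\mu,\bar\mu)$ and $m\in\mathbb Z$ with $|m|\le N$ and $\mu^m\gamma\notin\mathbb R$. Then
\begin{equation}\label{eq:baker}
\log S(\mu^m\gamma)>-K(1+h(\gamma)).
\end{equation}
Indeed, $2S(\mu^m\gamma)=|(\mu/\bar\mu)^m(\gamma/\bar\gamma)-1|$. Matveev's theorem applies with $l=2$, $D\le20$, $A_1=\pi$ and $A_2=40h(\gamma)+\pi$. It bounds the logarithm of this quantity from below by $-1.85\cdot10^{17}(h(\gamma)+0.08)(1+\log2N)$, and \eqref{eq:baker} follows.

Secondly, let $z,z'\ne0$, and let $z+e$ be a non-zero real multiple of $z'+e'$. Then
\begin{equation}\label{eq:angle}
S(z/z')\le|e|/|z|+|e'|/|z'|,
\end{equation}
because the sine of the angle between $z$ and $z+e$ is at most $|e|/|z|$ in modulus.

Thirdly, $\mathbb Q(\mu)$ is non-real and of prime degree, so $\mathbb Q(\mu)\cap\mathbb R=\mathbb Q$. Therefore
\begin{equation}\label{eq:nonreal}
\text{no algebraic integer $z\in\mathbb Q(\mu)$ with $0<|z|<1$ is real.}
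\end{equation}
Note that $\xi$ is an algebraic integer.

Now assume \eqref{eq:bad}. Then $Lw_p+\varepsilon Lw_q$ is a non-zero real multiple of $\mu^N+e_N$.

\emph{Step 1: $p-q<7K$ if $\varepsilon\ne0$.} We have $|e_p+\varepsilon Lw_q|\le4\varrho^q$. So \eqref{eq:angle} gives
\[
S(\mu^{p-N})\le4\varrho^{q-p}+\varrho^{-N}\le5\varrho^{q-p}.
\]
By \eqref{eq:nonreal}, $\mu^{p-N}$ is not real. Hence \eqref{eq:baker} yields $(p-q)\log\varrho<K+\log5$.

\emph{Step 2: $p<4K^2$.} Let $\gamma=1+\varepsilon\mu^{q-p}$. Then $|\gamma|\ge1-\varrho^{-1}>\frac18$, and Step 1 gives $1+h(\gamma)\le K/2$. The number $\zeta=\mu^{p-N}\gamma$ is not real, by \eqref{eq:zeta} and \eqref{eq:nonreal}. Since $Lw_p+\varepsilon Lw_q=\mu^p\gamma+e_p+\varepsilon e_q$, \eqref{eq:angle} gives
\[
S(\zeta)\le8\cdot3.2\,\varrho^{-p}+\varrho^{-N}\le27\varrho^{-p}.
\]
So \eqref{eq:baker} yields $p\log\varrho<K^2/2+\log27$.

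\emph{Step 3: $N<7K^3$.} Write $w_p+\varepsilon w_q=(y,z)$ and let $\gamma=1/L(y,z)=\kappa/(y-\bar\mu z)$. From $|a_k|\le2\varrho^k$ for $k\ge0$ we get $|y|+|z|\le8\varrho^p$. The formula $\kappa=c_\mu(\mu-\bar\mu)/\mu$ gives $h(\kappa)<5$. Thus, by Step 2,
\[
1+h(\gamma)\le1+h(\kappa)+h(\mu)+\log(8\varrho^p)\le0.15p+9\le K^2.
\]
As $(\mu^N+e_N)\gamma=1/t$ is real, $S(\mu^N\gamma)\le\varrho^{-N}$.

If $\mu^N\gamma$ is not real, then \eqref{eq:baker} gives $N\log\varrho<K^3$, as required. If it is real, then $(\mu/\bar\mu)^N=\bar\gamma/\gamma$, and so $Nh(\mu/\bar\mu)\le2K^2$. The number $\mu/\bar\mu$ has degree at most $20$, and it has a conjugate $r/\lambda$, where $\lambda\ne r$ is a root of $f$. Since $|r/\lambda|<0.976$, we obtain $h(\mu/\bar\mu)>10^{-3}$. Hence $N<2000K^2<7K^3$.

Step 3 says that $N<5.6\cdot10^{52}(\log N)^3$. This is false for $N\ge5\cdot10^{59}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
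The upper bound is (R1), and the values $9\le n\le19$ are in \cite[Theorem 1]{richter}. For the other values, apply Lemmas~\ref{lem:spiral}, \ref{lem:small} and~\ref{lem:large} with $N=n+4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:perfect}}

\subsection{A negative result on the domain}

By (R2), part (e) amounts to the next lemma. Its proof refines the graph method of \cite{tutte,buchman,richter}.

\begin{lemma}\label{lem:1213}
No convex hexagon has a t-perfect tiling by $12$ or $13$ equilateral triangles.
\end{lemma}

\begin{proof}
Assume that a hexagon $P$ has such a tiling with $n\in\{12,13\}$ tiles. We denote a tile and its signed size by the same letter. Different tiles have different signed sizes, and no tile has two twins. So there are at most six pairs of twins, and (R3) gives $1\le v\le3$ and $v_6=0$. Hence every vertex of the tiling, apart from the six corners of $P$, is a vertex of exactly three tiles. Counting incidences shows that $n-4-v$ vertices lie in the interior of $P$.

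\emph{Seams.} A \emph{seam} is a maximal segment that consists of sides of tiles and is not contained in $\partial P$. Its tiles are those having a side on it. Their signed sizes add up to zero. Since $v_6=0$, two seams have at most one tile in common. No seam has both ends on $\partial P$, for it would cut $P$ into two convex polygons with at least three tiles each, and hence at least eleven each by (R2).

Let $\Gamma$ be the plane bipartite graph that joins each tile to its three vertices. Its bounded faces correspond to the seams. By Euler's formula there are $n-1$ of them.

There are $6+v$ tiles with a side on $\partial P$, and $v$ \emph{middle tiles} that meet $\partial P$ in just one vertex. These are the \emph{outer} tiles, and the remaining $n-6-2v$ tiles are \emph{inner}. Cyclically consecutive outer tiles are separated by the $6+2v$ seams that start on $\partial P$, which we call \emph{spokes}. The \emph{base} of a middle tile $M$ is the seam containing the side of $M$ that misses $\partial P$.

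A base is not a spoke. Otherwise it would cut off from $P$, together with another side of $M$, a convex polygon with an angle $2\pi/3$. That polygon omits $M$, one neighbouring outer tile and a tile beyond the base, so it has at most ten tiles. By (R2) it is a rhombus formed by twins. One of these would also be a twin of $M$, which is impossible.

Two middle tiles with the same base must touch opposite sides of $P$, since otherwise they would be translates of each other. As $v\le3$, the number $z$ of such coincidences of bases is $0$ or $1$.

\emph{The inner graph.} Let $G$ be the subgraph of $\Gamma$ induced by the inner tiles and the interior vertices. Its bounded faces correspond to the seams without outer tiles. Their number is
\begin{equation}\label{eq:faces}
(n-1)-(6+3v-z)=n-7-3v+z.
\end{equation}
This forces $v\le2$. Since $G$ has $2n-10-3v$ nodes and $3(n-6-2v)$ edges, it has $1+z$ components.

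Exactly $6+3v$ edges of $\Gamma$, the \emph{legs}, lead from $G$ to outer tiles. A vertex of degree $d$ in $G$ carries $3-d$ legs. Walking around a component of $G$, we record the inner tiles passed between consecutive legs, and call each such set a \emph{gap}. Every gap lies on a spoke or on a base. In equations, a gap stands for the sum of its signed sizes. If consecutive outer tiles $T,T'$ are separated by a spoke with gap $g$, then
\begin{equation}\label{eq:spoke}
T+T'+g=0.
\end{equation}

\emph{Case 1: $z=1$.} Then $v=2$. The middle tiles $M,M'$ and their common base separate the two components of $G$, and each component has six legs. A component with $k$ tiles and $c$ bounded faces has $2k+1-c$ vertices and hence $3k+3-3c$ legs. Thus $k=c+1$, and $c\le1$ by \eqref{eq:faces}. So the component contains either a single tile $a$ or twins $a$ and $b=-a$. Its cyclic list of gaps is
\[
(\0,a,\0,a,\0,a)\qquad\text{or}\qquad(\0,a,b,\0,b,a).
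\]
Let $g_0$ be the gap on the common base, and let $g_1,\ldots,g_5$ follow it. By \eqref{eq:spoke},
\[
M+M'=-(g_1-g_2+g_3-g_4+g_5).
\]
Up to exchanging $a$ and $b$, the pair $(M+M',g_0)$ is therefore one of $(-3a,0)$, $(2a,a)$, $(-4a,0)$ and $(3a,a)$. In every case $M+M'\ne0$ and $g_0/(M+M')\ge0$. The same holds for the gap $g_0'$ of the other component. This contradicts the equation $M+M'+g_0+g_0'=0$ of the common base.

From now on $z=0$, so $G$ is connected. The gap on the base of a middle tile $M$ is non-empty. If it is a single tile, that tile is a twin of $M$. Each adjacent empty gap also gives $M$ a twin. So this gap is \emph{admissible} in the following sense. Either it is a single tile without an inner twin and has no empty neighbour, or it contains at least two tiles and has at most one empty neighbour.

\emph{Case 2: $z=0$ and $v=2$.} By \eqref{eq:faces}, $n=13$ and $G$ is a tree with three tiles. If these share a vertex, every non-empty gap has two empty neighbours. Otherwise they form a chain $a,b,c$, and the gaps arise from
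\[
(\0,a,\0,ab,\0,bc,\0,c,\0,cba)
\]
by two splittings. The leg at the common vertex of $a$ and $b$ splits either $ab$ or $cba$ between $a$ and $b$, and likewise for $b$ and $c$. Only a part of $cba$ can be admissible, and at most one part is. But two admissible gaps are needed.

\emph{Case 3: $z=0$ and $v=1$.} Let $g_1,\ldots,g_8$ be the gaps following the one on the base. Going once around $P$ with \eqref{eq:spoke}, we obtain
\[
A:=g_1-g_2+g_3-\ldots-g_8=0.
\]
The graph $G$ has four tiles and two bounded faces if $n=12$, and five tiles and three bounded faces if $n=13$. Regard these faces as sets of tiles. Each has at least two elements, any two share at most one element, and those with two elements are disjoint. Up to notation this leaves
\[
\{ab,acd\},\quad\{ab,cd\}\quad(n=12),\qquad\{abc,ade,bd\},\quad\{ab,cd,ace\}\quad(n=13).
\]

Faces with a common tile share an edge at that tile. This determines $G$ for the first system. It also determines $G$ for the third, whose three faces must meet in one vertex because they enclose no further face.

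In the second system, connectedness makes the two rhombi share a vertex. We may assume that it is an acute vertex of the rhombus $ab$ and belongs to $b$. In the rhombus $cd$ it is (i) acute or (ii) obtuse.

In the fourth system, the faces $ab$ and $cd$ cannot both contain the common vertex of $a$ and $c$, which has degree three. Up to symmetry, (i) neither contains it or (ii) only $ab$ does.

The six graphs have the following gaps. Admissible gaps are underlined, and $A$ is simplified by the equations of the bounded faces.
\[
\begin{array}{l|l|l}
\text{faces}&\text{gaps}&A\\\hline
ab,acd&(b,\0,bc,\0,c,d,\0,d,a)&\\
ab,cd\ \text{(i)}&(\underline{bc},a,\0,a,b,c,d,\0,d)&3(a+c)\\
ab,cd\ \text{(ii)}&(\underline{bc},\0,c,d,\0,\underline{bd},a,\0,a)&-3(a+c)\ \text{and}\ 3(a-c)\\
abc,ade,bd&(\underline{a},e,\0,e,d,b,c,\0,c)&6b\\
ab,cd,ace\ \text{(i)}&(a,b,\0,be,\0,de,\0,d,c)&\\
ab,cd,ace\ \text{(ii)}&(\underline{bc},d,\0,de,\0,e,a,b,\0)&4e
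\end{array}
\]
The first and fifth graph have no admissible gap. In the second and third, $A=0$ gives $c\in\{a,b\}$, contrary to t-perfectness. In the fourth and sixth, $A=0$ gives a tile of size zero.
\end{proof}

\subsection{Derived polygons and lower estimates}\label{sub:derived}

As in \cite{richter}, we pass from hexagons to other shapes by attaching triangles along full sides. Let a hexagon have the side lengths $(F,s_1,\ldots,s_5)$ in cyclic order. Put
\[
D=F+s_5,\quad E=F+s_1,\quad C=D+s_4=E+s_2,\quad B=D+E=C+s_3.
\]
The two identities express that the hexagon closes up. Attaching triangles of sizes $F$, $D$ and $E$ in turn produces the pentagons $(s_2,s_3,s_4,D,E)$ and $(E,s_2,s_3,C,D)$, and then the trapezoid $(B,C,s_3,C)$. Pentagons are always listed so that the acute angle lies between the last two sides.

\begin{lemma}\label{lem:derived}
If $N=m+4$ is good for type 1, then
\begin{gather*}
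\szp{hex}(m)=m-4,\qquad \szp{par}(m+4)=m,\\
\szp{trap}(n)=n-4\ \text{ for } n=m+3,\,m+5,\\
\szp{tri}(n)=n-5\ \text{ for } n=m+4,\,m+6.
\end{gather*}
\end{lemma}

\begin{proof}
The upper bounds are (R1). Start with the hexagon of Lemma~\ref{lem:spiral}, where $F=|x_{N-5}|$. By Lemma~\ref{lem:basic}(b), $F$ exceeds the sizes of all tiles. Also $D\ne E$, because $s_1=|x_{N-10}|$ differs from $s_5=|x_{N-7}|$. As $F<D,E<C<B$, these five lengths are distinct, and none of them is a size in the hexagon.

Attaching $F,D,E$ gives a trapezoid with $m+3$ tiles. Attaching $C$ to one of its legs gives a parallelogram with $m+4$ tiles. Attaching $B$ to the latter gives a trapezoid with $m+5$ tiles, and we choose the side of length $B$ so that the top of this trapezoid is a side of the tile of size $C$. Each step introduces a new size and so preserves t-perfectness.

The top of the first trapezoid is a side of the only tile of size $s_3=|x_{N-6}|$. The top of the second is a side of the only tile of size $C$. In both cases we attach a twin of that tile. This gives t-perfect tilings of triangles, with one more tile and no new size.
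\end{proof}

Lemmas~\ref{lem:large} and~\ref{lem:derived} prove (a)--(d) for $n\ge10^{60}$. By Lemma~\ref{lem:small}, Lemma~\ref{lem:derived} also applies to all $m\in\{20,\ldots,100\}\setminus\mathcal E$. No two elements of $\mathcal E$ differ by $2$. So we obtain (a) for $26\le n\le100$, (b) for $25\le n\le100$, (c) for $24\le n\le100$ and (d) for $20\le n\le100$, with the stated exceptions in (c) and (d). The smaller $n$ for which Theorem~\ref{thm:perfect} asserts that (R1) is attained are covered by \cite[Theorem 2]{richter}.

\subsection{Upper estimates}

In view of (R1) and (R2), the following lemma completes the proof of Theorem~\ref{thm:perfect}.

\begin{lemma}
There is no t-perfect tiling with $n$ tiles and $n-4$ sizes of a trapezoid for $n=13,15$, nor of a parallelogram for $n=13,14,16,17$.
\end{lemma}

\begin{proof}
Given such a tiling, remove tiles at acute corners one at a time for as long as possible. The polygon stays convex. By (R2) and Lemma~\ref{lem:1213}, we end at a hexagon with $m$ tiles, where $m=11$ or $m\ge14$. So $n-m\in\{1,2,4\}$ for the trapezoids and $n-m\in\{1,2,3,5,6\}$ for the parallelograms.

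The number of tiles minus the number of sizes does not increase in this process, and it is at least $4$ at the end by (R1). So it is constantly $4$. Hence, when we reverse the process, every attached triangle has a new size. Moreover, (R3) gives $v\le1$ for the hexagon, so five of its sides $s_1,\ldots,s_5$ are sides of tiles.

We use the notation of Subsection~\ref{sub:derived}. The first triangle has size $F$, and by symmetry the second has size $D$. Both steps give pentagons. Attaching only new sizes, we can continue as follows.
\begin{itemize}
\item Step 3 gives the trapezoid $(B,C,s_3,C)$ or the pentagon $(D,E,s_2,B,C)$.
\item Step 4 gives the parallelogram $(B,C,B,C)$ or one of the two pentagons $(C,s_3,C,B,B)$ and $(C,D,E,C+D,B)$.
\item Step 5 gives the trapezoid $(B+C,B,C,B)$ or the pentagon $(B,C,D,B+C,C+D)$. By then both $B$ and $C$ have been used as sizes.
\end{itemize}
To get a parallelogram in step 6, we would have to attach a triangle to a leg of this trapezoid or to the second side of this pentagon. That would repeat the size $B$ or $C$. So no trapezoid appears in steps $1,2,4$, and no parallelogram appears in steps $1,2,3,5,6$.
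\end{proof}

\section*{Appendix. Numerical data}

\begin{table}[ht]
\caption{The numbers $a_k$}\label{tab:a}
\small
\begin{tabular}{|c|p{100mm}|}\hline
$k$&$a_k$\\\hline
1--10&$1$, $0$, $-1$, $-1$, $1$, $1$, $-1$, $-2$, $1$, $3$\\
11--20&$0$, $-4$, $-1$, $5$, $3$, $-6$, $-6$, $6$, $10$, $-5$\\
21--30&$-15$, $2$, $21$, $4$, $-27$, $-14$, $32$, $29$, $-34$, $-50$\\
31--40&$30$, $77$, $-16$, $-109$, $-13$, $143$, $63$, $-173$, $-140$, $189$\\
41--50&$249$, $-176$, $-392$, $113$, $565$, $27$, $-754$, $-276$, $930$, $668$\\
51--60&$-1043$, $-1233$, $1016$, $1987$, $-740$, $-2917$, $72$, $3960$, $1161$, $-4976$\\
61--70&$-3148$, $5716$, $6065$, $-5788$, $-10025$, $4627$, $15001$, $-1479$, $-20717$, $-4586$\\
71--80&$26505$, $14611$, $-31132$, $-29612$, $32611$, $50329$, $-28025$, $-76834$, $13414$, $107966$\\
81--90&$16198$, $-140577$, $-66527$, $168602$, $143361$, $-182016$, $-251327$, $165818$, $391904$, $-99291$\\
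91--100&$-560506$, $-44070$, $742522$, $295397$, $-908340$, $-687301$, $1007631$, $1247807$, $-963561$, $-1990329$\\
101--104&$668164$, $2898669$, $19137$, $-3906300$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Powers of $\xi$, rounded to three decimals. For $j\ge21$ we have $|\xi^j|<0.043$.}\label{tab:xi}
\small
\begin{tabular}{|c|ccccccccc|}\hline
$j$&4&5&6&7&8&9&10&11&12\\
$|\RE\xi^j|$&.468&.299&.277&.287&.137&.245&.044&.192&.012\\
$|\IM\xi^j|$&.286&.366&.298&.201&.268&.086&.219&.012&.165\\\hline
$j$&13&14&15&16&17&18&19&20&\\
$|\RE\xi^j|$&.139&.042&.093&.053&.057&.053&.030&.046&\\
$|\IM\xi^j|$&.030&.115&.049&.074&.054&.042&.050&.019&\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The numbers $|x_k|/g_N$, $k\in I$, for type 1}\label{tab:sizes}
\small
\begin{tabular}{|c|c|p{95mm}|}\hline
$N$&$n$&sizes in increasing order\\\hline
24&20&4, 5, 12, 17, 21, 25, 29, 38, 43, 59, 84, 102, 109, 138, 145, 150\\
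27&23&6, 7, 9, 16, 19, 23, 25, 28, 30, 37, 48, 54, 71, 101, 125, 138, 166, 179, 185\\
30&26&8, 9, 17, 20, 25, 26, 42, 48, 67, 68, 74, 75, 83, 110, 130, 177, 252, 307, 335, 409, 437, 457\\
43&39&5, 17, 22, 27, 49, 71, 74, 85, 88, 120, 147, 159, 162, 174, 179, 224, 279, 364, 426, 566, 600, 779, 790, 930, 941, 1015, 1390, 1614, 2169, 3110, 3783, 4125, 5055, 5397, 5621\\\hline
\end{tabular}
\end{table}

\clearpage
\end{document}
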